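\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{On the order of the local equivalence problem of vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many covariant derivatives of curvature are needed to decide local equivalence of four-dimensional vacuum spacetimes. The number is four if the cosmological constant is zero or positive, and six if it is negative. Both values are attained, and no symmetry or Petrov type is assumed. More than four derivatives are needed only for two kinds of gravitational waves, and all metrics that need six are given explicitly.
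\\[2ex]
{\bf Keywords:} metric equivalence problem, Karlhede bound, Einstein spaces.
\\
{\bf MSC:} 83C20, 53B30.
\end{abstract}

\section{Introduction}

Two metrics written in unrelated coordinates may describe the same gravitational field. The local equivalence problem asks for a test that detects this. Cartan's test~\cite{C}, in the form given to it by Karlhede~\cite{Ka}, compares frame components of the curvature tensor and of its successive covariant derivatives. It stops at the first order $q$ that brings no new information.

The cost of the test grows quickly with $q$. For this reason Marvan and Stol\'{\i}n~\cite{M-S} constructed invariants of low order for generic metrics with two commuting orthogonally transitive Killing fields; see also~\cite{CF-M}. The underlying question is how many derivatives the equivalence problem really requires when no metric is left out. We answer it for solutions of the vacuum Einstein equations.

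Karlhede proved that $q\le7$ for every spacetime, and that $q\le5$ in Petrov types I, II and III. Later work is surveyed in \cite[Ch.~9]{S-K-M-H-H}. For Ricci-flat metrics of type D the bound was lowered to three~\cite{C-dI-V} and then to two (see~\cite{E-G-M}). For Ricci-flat metrics of type N it was lowered to six by Collins~\cite{Co} and to five by Machado Ramos and Vickers~\cite{MR-V}. Milson, McNutt and Coley obtained the sharp value four within two explicit families, the pp-waves~\cite{M-M-C1} and the Kundt waves~\cite{M-M-C2}. To our knowledge, it has remained open whether any Ricci-flat spacetime needs five derivatives, and no sharp bound was known for a nonzero cosmological constant $\Lambda$. Outside vacuum, Milson and Pelavas~\cite{M-P1,M-P2} showed that the value seven occurs, and only for a family of null radiation metrics. Their classification implies $q\le6$ for vacuum metrics with any $\Lambda$.

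We show that the largest value of $q$ among vacuum metrics is
$$
\begin{array}{c|ccc}
 & \Lambda>0 & \Lambda=0 & \Lambda<0\\\hline
 \max q & 4 & 4 & 6
\end{array}
$$
Thus the classical bound five is never reached by a Ricci-flat metric, while it fails for $\Lambda<0$. We also locate the metrics with $q\ge5$ and find all those with $q=6$.

The proof does not go through lists of exact solutions, which are unavailable in several of the cases. A large $q$ forces the test to gain just one new function at several consecutive orders. We show that in vacuum such a function must enter the curvature as the amplitude of a wave travelling in a null direction. This is a variant of the classical fact that rank one elements of the symbol of a differential equation point in characteristic directions~\cite{B-C-G}. It disposes of types I and D at once and leaves short computations in the other types.

Section~2 fixes the notation and the definition of $q$. Section~3 proves the statement about null directions and then the upper bounds. Section~4 gives examples. The arguments are independent of the earlier bounds quoted above.

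\section{The metric and the frame bundle}

\subsection{The metric}

Let $g$ be a smooth metric of signature $(+,-,-,-)$ that satisfies the vacuum equations with cosmological constant $\Lambda$, positive for de Sitter space. Put $L=\Lambda/6$ and let $W$ be the Weyl tensor. We use the formalism of Newman and Penrose~\cite{N-P} and identify the null tetrad $\ell,n,m,\bar m$ with the operators $D,\Delta,\delta,\bar\delta$.

For $X=D,\delta,\bar\delta,\Delta$ let $(\kappa_X,\eps_X,\pi_X)$ denote, respectively,
$$
(\kappa,\eps,\pi),\qquad(\sigma,\beta,\mu),\qquad(\rho,\alpha,\lambda),\qquad(\tau,\gamma,\nu).
$$
If $\Psi_0,\dots,\Psi_4$ are the components of $W$, then those of $\nabla_XW$ are
\begin{equation}\label{dW}
(\nabla_XW)_k=X\Psi_k+(4-k)\kappa_X\Psi_{k+1}+(2k-4)\eps_X\Psi_k-k\pi_X\Psi_{k-1}.
\end{equation}
The Bianchi identities read
\begin{equation}\label{Bi}
(\nabla_DW)_{k+1}=(\nabla_{\bar\delta}W)_k,\qquad(\nabla_\delta W)_{k+1}=(\nabla_\Delta W)_k,\qquad k=0,\dots,3.
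\end{equation}

We shall need the Ricci identities only when $\kappa=\sigma=\Psi_0=\Psi_1=0$. The following ones are used, with the letters they carry in \cite[Eq.~(4.2)]{N-P}:
{\allowdisplaybreaks\small
\begin{align}
D\rho&=\rho^2+(\eps+\bar\eps)\rho,\tag{Ra}\\
D\tau&=(\tau+\bar\pi)\rho+(\eps-\bar\eps)\tau,\tag{Rc}\\
D\alpha-\bar\delta\eps&=(\rho+\bar\eps-2\eps)\alpha-\bar\beta\eps+(\eps+\rho)\pi,\tag{Rd}\\
D\gamma-\Delta\eps&=(\tau+\bar\pi)\alpha+(\bar\tau+\pi)\beta-(\eps+\bar\eps)\gamma-(\gamma+\bar\gamma)\eps+\tau\pi+\Psi_2-L,\tag{Rf}\\
D\lambda-\bar\delta\pi&=\rho\lambda+\pi^2+(\alpha-\bar\beta)\pi-(3\eps-\bar\eps)\lambda,\tag{Rg}\\
D\mu-\delta\pi&=\bar\rho\mu+\pi\bar\pi-(\eps+\bar\eps)\mu-(\bar\alpha-\beta)\pi+\Psi_2+2L,\tag{Rh}\\
D\nu-\Delta\pi&=(\pi+\bar\tau)\mu+(\bar\pi+\tau)\lambda+(\gamma-\bar\gamma)\pi-(3\eps+\bar\eps)\nu+\Psi_3,\tag{Ri}\\
\Delta\lambda-\bar\delta\nu&=-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda+(3\alpha+\bar\beta+\pi-\bar\tau)\nu-\Psi_4,\tag{Rj}\\
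\delta\alpha-\bar\delta\beta&=\mu\rho+\alpha\bar\alpha+\beta\bar\beta-2\alpha\beta+\gamma(\rho-\bar\rho)+\eps(\mu-\bar\mu)-\Psi_2+L,\tag{Rl}\\
\delta\nu-\Delta\mu&=\mu^2+\lambda\bar\lambda+(\gamma+\bar\gamma)\mu-\bar\nu\pi+(\tau-3\beta-\bar\alpha)\nu,\tag{Rn}\\
\delta\gamma-\Delta\beta&=(\tau-\bar\alpha-\beta)\gamma+\mu\tau-\eps\bar\nu-\beta(\gamma-\bar\gamma-\mu)+\alpha\bar\lambda,\tag{Ro}\\
\delta\tau&=\bar\lambda\rho+(\tau+\beta-\bar\alpha)\tau,\tag{Rp}\\
\Delta\rho-\bar\delta\tau&=-\rho\bar\mu+(\bar\beta-\alpha-\bar\tau)\tau+(\gamma+\bar\gamma)\rho-\Psi_2-2L,\tag{Rq}\\
\Delta\alpha-\bar\delta\gamma&=(\rho+\eps)\nu-(\tau+\beta)\lambda+(\bar\gamma-\bar\mu)\alpha+(\bar\beta-\bar\tau)\gamma-\Psi_3.\tag{Rr}
\end{align}}%
Under the same conditions the commutators are
\begin{equation}\label{comm}
\begin{aligned}
{}[\Delta,D]&=(\gamma+\bar\gamma)D+(\eps+\bar\eps)\Delta-(\bar\tau+\pi)\delta-(\tau+\bar\pi)\bar\delta,\\
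[\delta,D]&=(\bar\alpha+\beta-\bar\pi)D-(\bar\rho+\eps-\bar\eps)\delta,\\
[\delta,\Delta]&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\bar\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta+(\alpha-\bar\beta)\delta+(\beta-\bar\alpha)\bar\delta.
\end{aligned}
\end{equation}

A null rotation about $\ell$ with complex parameter $c$ replaces $\delta$ by $\delta+cD$ and $\Delta$ by $\Delta'=\Delta+\bar c\delta+c\bar\delta+c\bar cD$. It sends $\tau$ to $\tau+c\rho$. If $\rho=\eps=0$, it leaves $\tau,\alpha,\beta$ unchanged, while \cite[Ch.~1]{Ch}
\begin{equation}\label{null}
\begin{aligned}
\gamma&\mapsto\gamma+c\alpha+\bar c(\beta+\tau),\\
\nu&\mapsto\nu+c\lambda+\bar c(\mu+2\gamma)+\bar c^2(\tau+2\beta)+c\bar c(\pi+2\alpha)+\Delta'\bar c.
\end{aligned}
\end{equation}

\subsection{The frame bundle}\label{frames}

Let $\F$ be the ten-dimensional bundle of null tetrads. The components of $W,\nabla W,\dots,\nabla^pW$ form a map $W^{(p)}$ from $\F$ to a vector space. Let $r_p$ be its rank, and let $s_p$ be the dimension of the stabilizer of its value in the Lorentz group. Both numbers are constant along the fibres. Then $t_p=r_p+s_p-6$ is the number of functionally independent Cartan invariants of order at most $p$.

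A point is {\it regular} if $r_p$ and $s_p$, $p\le7$, are constant near it. Regular points form a dense open set. At such a point the {\it order} of the metric is
$$
q=\min\{p\ge1: r_p=r_{p-1}\}.
$$
This is Karlhede's number, since $t_p$ cannot decrease and $s_p$ cannot increase with $p$.

Cartan's theorem \cite{Ka,Ol} says the following. The ranks $r_p$, $p\ge q-1$, have a common value $r_\infty$, and the local Killing algebra has dimension $10-r_\infty$. The image of $W^{(q)}$ near a frame determines $g$ near that frame up to isometry.

The ranks increase strictly up to $r_{q-1}$. Hence
\begin{equation}\label{count}
q\le p+1+r_\infty-r_p\quad\text{for every }p,\qquad r_\infty\le10.
\end{equation}
If $W=0$, then $q=1$. Otherwise $s_0=0$ in types I, II, III, and $s_0=2$ in types D, N.

The order is locally constant on the regular set, so we may shrink the domain at will. We assume that the Petrov type is constant and that each function we test vanishes either identically or nowhere. A constant rescaling of $g$ does not affect the ranks.

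Ranks are computed by the usual normalization of the frame. Suppose that a subbundle $\F'$ with structure group $H$ is obtained by fixing $6-\dim H$ functions of $W^{(p)}$ that are independent along the fibres. For $j\ge p$, the number $r_j$ is then $6-\dim H$ plus the rank of $W^{(j)}$ on $\F'$. Suppose also that $H$ fixes the values of $W^{(j)}$. Then $W^{(j+1)}$ is functionally equivalent on $\F'$ to the following list:
\begin{itemize}
\item the components of $W^{(j)}$ and their tetrad derivatives;
\item the spin coefficients, taken modulo the Lie algebra of $H$.
\end{itemize}
Indeed, a covariant derivative is the tetrad derivative plus the action of the connection, and the connection modulo that Lie algebra is recovered by differentiating the normalization conditions.

\begin{proposition}\label{Dinv}
Suppose that in some tetrad $\kappa=\sigma=\rho=\eps=0$ and $\pi=-\bar\tau$, and that $D$ annihilates all spin coefficients and all $\Psi_k$. Then $r_\infty\le9$.
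\end{proposition}

\begin{proof}
By \eqref{comm}, the brackets of $D$ with the tetrad vectors are multiples of $D$. Hence $D$ annihilates all iterated tetrad derivatives of the spin coefficients and of the $\Psi_k$. The components of $W^{(p)}$ are polynomials in these.
\end{proof}

\section{The equivalence problem}

\subsection{Steps of length one}

By \eqref{count}, a large order is possible only if the rank repeatedly grows by one. The field equations restrict such steps severely.

\begin{proposition}\label{char}
Let $p\ge1$, $r_p=r_{p-1}+1$ and $r_{p+1}>r_p$. At each frame there are a nonzero null covector $\eta$ and a nonzero Weyl tensor $S$ of type N with principal direction $\eta$ such that
$$
\zeta(\nabla^pW)\in\mathbb R\,\eta^{\otimes p}\otimes S
\quad\text{whenever }\zeta\in T\F,\ \zeta W^{(p-1)}=0.
$$
If $W$ takes values in a submanifold $C$ of the space of Weyl tensors, then $S$ is tangent to $C$.
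\end{proposition}

\begin{proof}
Choose $r_{p-1}$ independent components $x^i$ of $W^{(p-1)}$ and one further component $y$ of $\nabla^pW$. Locally $W^{(p-1)}$ is a function of $x$, and $\nabla^pW=\Phi(x,y)$. Put $T=\partial\Phi/\partial y$. For $\zeta$ as in the statement, $\zeta(\nabla^pW)=(\zeta y)T$.

Let $E_a$ be the standard horizontal vector fields on $\F$. Then
$$
(\nabla^{p+1}W)_a=\frac{\partial\Phi}{\partial x^i}\,E_ax^i+T\,E_ay,
$$
and the $E_ax^i$ are components of $W^{(p)}$. Since $r_{p+1}>r_p$, there is a vector $\zeta'$ with $\zeta'W^{(p)}=0$ and $U=\zeta'(\nabla^{p+1}W)\ne0$. The last formula gives $U=\eta\otimes T$, where $\eta_a=\zeta'(E_ay)$.

Interchanging two derivative indices changes $\nabla^{p+1}W$ by a polynomial in $W^{(p-1)}$, and $\zeta'$ annihilates such polynomials. Hence $U$ is symmetric in its $p+1$ derivative indices. It follows that $T=\eta^{\otimes p}\otimes S$ for a nonzero Weyl tensor $S$.

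The Bianchi identity gives $\eta_{[a}S_{bc]de}=0$. Its trace is $\eta^aS_{abcd}=0$, and its contraction with $\eta^a$ then gives $\eta^a\eta_a=0$. These equations say that $S$ is of type N with principal direction $\eta$.

Finally, let $h$ be a function that vanishes on $C$. Differentiating $h(W)=0$ along $p$ horizontal fields shows that $dh(\nabla^pW)$ is a function of $W^{(p-1)}$. Applying $\zeta$ with $\zeta y\neq0$ gives $dh(S)=0$.
\end{proof}

In any tetrad, the components of $S$ have the form
\begin{equation}\label{S}
S_k=a^{4-k}b^k,\qquad(a,b)\in\mathbb C^2\setminus\{0\},
\end{equation}
and $a=0$ exactly when $\eta$ is proportional to $\ell$. The tangent vectors to the Lorentz orbit of $W$ are obtained from the right-hand side of \eqref{dW} by dropping $X\Psi_k$ and giving $\kappa_X,\eps_X,\pi_X$ arbitrary complex values.

We call $(\nabla_\Delta\cdots\nabla_\Delta W)_4$, with all derivative indices contracted with $n$, the {\it top component} of $\nabla^pW$.

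\begin{proposition}\label{top}
Let $W$ be of type II, III or N, with $t_0=0$, and let $r_p=r_{p-1}+1<r_{p+1}$ for some $p\ge1$. Consider the tetrads in which $W$ has a fixed normal form with $\Psi_0=\Psi_1=0$. Then every component $(\nabla_{X_1}\cdots\nabla_{X_p}W)_k$ of $\nabla^pW$ other than the top one is a function of $W^{(p-1)}$.
\end{proposition}

\begin{proof}
Take for $C$ the orbit of $W$. All its tangent vectors have zero $\Psi_0$ component. Hence $a=0$ in \eqref{S}, and $\eta^{\otimes p}\otimes S$ has only the top component.
\end{proof}

\subsection{Types I, II, III and D}

\begin{proposition}\label{notN}
In types I, III and D we have $q\le4$. In type II we have $q\le5$, and equality requires $\Lambda<0$ and $\Psi_2=-\Lambda/3$.
\end{proposition}

\begin{proof}
Assume $q\ge5$.

{\it Type D.} Let $C$ be the manifold of all Weyl tensors of type D. In a principal tetrad, its tangent vectors have zero $\Psi_0$ and $\Psi_4$ components, so none has the form \eqref{S}. By Proposition~\ref{char}, $r_p\ge r_{p-1}+2$ for $p=1,2,3$. Then $r_4\ge4+6+1$, which is impossible.

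In the other three types $r_0\ge6$. Therefore $q=5$, $t_0=0$ and $r_p=6+p$ for $p\le4$. Proposition~\ref{char} applies with $p=1$.

{\it Type I.} Take a tetrad with $\Psi_1=\Psi_3=0$ and $\Psi_0=\Psi_4\ne0$. A tangent vector $S$ to the orbit satisfies $S_2=0$ and $S_0=-S_4$. In \eqref{S} this forces $a=b=0$, a contradiction.

{\it Type III.} Normalize $\Psi_3=1$, the other components being zero. By \eqref{dW} and Proposition~\ref{top}, all spin coefficients except $\nu$ are constant. The identities \eqref{Bi} give
$$
\kappa=\sigma=0,\qquad\eps=\rho,\qquad\beta=\tau,\qquad\alpha=-2\pi,\qquad\gamma=-2\mu.
$$
By (Ra), $\rho(2\rho+\bar\rho)=0$, so $\rho=\eps=0$. By (Rg) and (Rp), $\pi(\pi+\bar\tau)=\tau(\tau+\bar\pi)=0$, so $\pi=-\bar\tau$. Now (Ro) and (Rr) become
$$
\tau\lambda=(\mu-4\bar\mu)\bar\tau,\qquad 2\tau\lambda+6\bar\mu\bar\tau+1=0.
$$
Hence (Ri) gives $D\nu=2(\mu-\bar\mu)\bar\tau+1=0$. By Proposition~\ref{Dinv}, $r_\infty\le9$, contrary to $r_4=10$.

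{\it Type II.} Normalize $\Psi_4=1$ and $\Psi_0=\Psi_1=\Psi_3=0$. Then $\Psi_2$ is a nonzero constant. By \eqref{dW} and Proposition~\ref{top}, all spin coefficients except $\gamma$ are constant. The identities \eqref{Bi} give
$$
\kappa=\sigma=\rho=\tau=\pi=\mu=0,\qquad4\eps=-3\lambda\Psi_2.
$$
By (Rh), $\Psi_2=-2L$, so $L\ne0$. By (Rg), $\eps=\lambda=0$. Then (Rj) shows that $\nu\ne0$, and (Rn) gives $\bar\alpha=-3\beta$. Finally (Rl) becomes $16|\beta|^2+3L=0$. Therefore $L<0$.
\end{proof}

\subsection{Type N}\label{typeN}

Normalize $\Psi_4=1$, the other components being zero. The remaining freedom consists of the null rotations about $\ell$, and $r_0=4$. By \eqref{dW} and \eqref{Bi},
$$
\kappa=\sigma=0,\qquad\rho=4\eps,\qquad\tau=4\beta,
$$
and $W^{(1)}$ is equivalent to $\rho,\tau,\alpha,\gamma$.

We first record some formulas for $\rho=0$. In this case $D\tau=D\alpha=0$ by (Rc) and (Rd), and a null rotation acts by
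\begin{equation}\label{gam}
\gamma\mapsto\gamma+c\alpha+5\bar c\beta.
\end{equation}
Consequently, up to constant factors and polynomials in $W^{(1)}$, the components of $\nabla^2W$ are the tetrad derivatives of $\tau$ and $\alpha$ together with
\begin{equation}\label{second}
\begin{aligned}
&D\gamma-\bar\pi\alpha-5\pi\beta,&&\delta\gamma-\bar\lambda\alpha-5\mu\beta,\\
&\bar\delta\gamma-\bar\mu\alpha-5\lambda\beta,&&\Delta\gamma-\bar\nu\alpha-5\nu\beta.
\end{aligned}
\end{equation}
The last expression corresponds to the top component.

If $\rho=0$ and $\tau\ne0$, put
$$
\partial=\tau^{-1}\delta,\qquad e=L/|\tau|^2,\qquad A=4\alpha/\bar\tau.
$$
Then (Rp), (Rq), (Rl) and \eqref{comm} give
\begin{equation}\label{eA}
\begin{gathered}
\partial|\tau|^2=2(|\tau|^2+L),\qquad\partial e=-2e(1+e),\\
\partial A=1+6e-(1+2e)A,\qquad
[\bar\partial,\partial]\equiv-(1+2e)(\partial-\bar\partial)\pmod D.
\end{gathered}
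\end{equation}
By \eqref{gam}, $s_1=0$ if $|A|\ne5$, and $s_1=1$ if $|A|=5$.

The metrics with $\rho=0$ and $|\tau|^2=-L>0$ are the {\it generalized Siklos waves} \cite{Si,O-R-R}. They exist only for $\Lambda<0$.

\begin{proposition}\label{N}
A metric of type N that is not a generalized Siklos wave has $q\le4$.
\end{proposition}

\begin{proof}
{\it Case 1: $\rho\ne0$.} Fix the tetrad by $\tau=0$, so that $s_1=0$. Then $\pi=\lambda=0$ by (Rc) and (Rp). By (Ra),
$$
D\rho=\tfrac14\rho(5\rho+\bar\rho)\ne0,
$$
so $t_1\ge1$. If $t_1\ge2$, then $q\le4$ by \eqref{count}.

If $t_1=1$, then $\rho,\alpha,\gamma$ are functions of a single real function $x$, with $d\rho/dx\ne0$. The equations (Ra), (Rd), (Rf), (Rq), (Rr) show in turn that $Dx$, $\bar\delta x$, $\Delta x$, $\mu$, $\nu$ are functions of $x$. Hence $r_2=r_1$ and $q=2$.

{\it Case 2: $\rho=\tau=0$.} Here $L=0$ by (Rq).

If $\alpha=0$, then $\gamma$ is unchanged by null rotations. By (Rf), (Ro), (Rr) it is annihilated by $D,\delta,\bar\delta$. By \eqref{comm}, the same holds for $\Delta\gamma$. Thus $r_2\le5$ and $q\le2$.

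If $\alpha\ne0$, fix the tetrad by $\gamma=0$. Then $\pi=0$ by (Rf), and $D\lambda=D\mu=D\nu=0$ by (Rg), (Rh), (Ri). Proposition~\ref{Dinv} gives $r_\infty\le9$. Since $\delta\alpha=|\alpha|^2\ne0$ by (Rl), we have $r_1\ge7$. Hence $q\le4$.

{\it Case 3: $\rho=0$, $\tau\ne0$, $e\ne-1$.} We first show that $|A|\ne5$. Otherwise, differentiating $A\bar A=25$ gives
$$
\bar\partial A=(1+2e)A-\tfrac1{25}(1+6e)A^2.
$$
Applying the commutator in \eqref{eA} to $A$, we obtain
$$
(1+e)(3e-2-e\Re A)=0.
$$
Thus $e\ne0$ and $\Re A=3-2/e$, so $A$ is a function of $e$. Since $\partial e$ is real, $\partial A=\bar\partial A$. This means $(1+6e)\Re A=25(1+2e)$, that is, $(16e+1)(e+1)=0$. Then $e$ is constant, although $\partial e\ne0$. This contradiction shows that $s_1=0$.

Fix the tetrad by $\gamma=0$. The function $x=|\tau|^2$ has $Dx=0$, and $\partial x$ is real and nonzero. In particular $r_1\ge7$.

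Suppose $q\ge5$. Then $r_p=6+p$ for $1\le p\le4$, so $\tau$ and $\alpha$ are functions of $x$. Apply Proposition~\ref{top} with $p=2$. In view of \eqref{second} and $|\alpha|\ne5|\beta|$, it shows that $\pi,\mu,\lambda$ and $\Delta x$ are functions of $x$ too. All of them are therefore annihilated by $D$.

Put $Q=1+\pi/\bar\tau$. Using (Rp) and (Rq), the equations (Rf), (Rg), (Rh) become
$$
A\bar Q+5Q=4(1+e),\qquad\bar\partial Q=Q(1-Q),\qquad\partial Q=\bar Q(1-Q)-2eQ.
$$
The first one shows that $Q\ne0$. The relation $[\Delta,D]x=0$ gives $\Re Q=0$. Since $Q$ is a function of $x$, we have $\partial Q=\bar\partial Q$, and the other two equations give $Q=1+e$. Thus $Q$ is real, imaginary and nonzero, which is absurd.
\end{proof}

\subsection{Generalized Siklos waves}

The remaining class contains the metrics
\begin{equation}\label{six}
\begin{gathered}
g=-\frac3{\Lambda x^2}\,\bigl(2\,du\,dv+K\,du^2-dx^2-dy^2\bigr),\qquad x>0,\\
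K=\tfrac16x^3\cos\varphi-\tfrac1{12}(3x^2y+y^3)\sin\varphi+B(u)\,y,
\end{gathered}
\end{equation}
where $\Lambda<0$, $\varphi$ is a constant and $B$ is a smooth function.

\begin{proposition}\label{Siklos}
Every generalized Siklos wave has $q\le6$. If $q=6$, then on a dense open set it is locally isometric to \eqref{six} with
\begin{equation}\label{cond}
\sin\varphi\ne0,\qquad4BB''\ne5B'^2.
\end{equation}
Conversely, \eqref{six} with \eqref{cond} is a vacuum metric with $q=6$.
\end{proposition}

\begin{proof}
{\it Step 1: the equations.} Rescale $g$ so that $L=-1$. Apply a spin that makes $\tau=1$; then $\Psi_4=e^{i\varphi}$ for a real function $\varphi$. Null rotations remain free.

From (Rc), (Rp) and \eqref{Bi} we get $\eps=0$, $D\varphi=0$ and $\bar\alpha=\beta+1$. Put
$$
Z=4\alpha-5,\qquad\gamma=\gamma_0+iw,\qquad\Gamma=4\gamma+i\Delta\varphi,
$$
with $\gamma_0,w$ real. By \eqref{Bi}, $\delta\varphi=i\bar Z$. By \eqref{dW}, $W^{(1)}$ is equivalent to $\varphi,Z,\Gamma$.

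The operator $\partial$ and the function $A=(\nabla_{\bar\delta}W)_4/(\bar\tau\Psi_4)$ are unchanged by spins, and now $A=2Z+5$. Thus \eqref{eA} gives
\begin{equation}\label{Z}
\delta Z=Z.
\end{equation}
Null rotations leave $\varphi,Z,w$ unchanged and send $\Gamma$ to $\Gamma+(2Z+5)c+5\bar c$. Equations (Rd), (Rf), (Ro), (Rr) become
\begin{equation}\label{w}
\begin{gathered}
D\alpha=Dw=0,\qquad D\gamma_0=(1+\bar\pi)\alpha+(1+\pi)\bar\alpha,\qquad
\delta w=\tfrac12(1-\bar Z)w,\\
\delta\gamma_0-\Delta\bar\alpha=-2\beta\gamma_0+\mu\bar\alpha+\bar\lambda\alpha-iw(1+2\beta).
\end{gathered}
\end{equation}

If $Z=0$, then $\alpha=\frac54$, $\beta=\frac14$ and $s_1=1$. In this case we always normalize $\gamma_0=0$, which leaves the group $H$ of null rotations with imaginary $c$. Then \eqref{w} gives
\begin{equation}\label{Z0}
\Re\pi=-1,\qquad\mu+\bar\lambda=\tfrac65iw.
\end{equation}
The only other spin coefficient modulo the Lie algebra of $H$ is $\Re\nu$. By \eqref{null} and \eqref{Z0}, the rotation with $c=i\theta$ acts on it by
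\begin{equation}\label{nu}
\Re\nu\mapsto\Re\nu+\tfrac{16}5w\theta.
\end{equation}

From now on assume $q\ge6$. Then $r_1\le6$ by \eqref{count}.

{\it Step 2: $w=0$.} Suppose that $w\ne0$.

First let $Z\ne0$. By \eqref{Z}, $Z$ is not constant. Hence $s_1=t_1=1$ and $r_p=5+p$ for $1\le p\le5$. The relation $(\Delta-\gamma+\bar\gamma)\tau=-2iw\tau$ is preserved by spins. So in the tetrads of Section~\ref{typeN} it expresses $w$ through $\Delta\tau$ and $W^{(1)}$. By Proposition~\ref{top} with $p=2$, $w$ is a function of $W^{(1)}$. Being unchanged by null rotations, it is a function of $Z$.

The condition $|2Z+5|=5$ means $\Re(1/Z)=-\frac15$. Put $\xi=\Im(1/Z)$. Then $\delta\xi=i/Z$ by \eqref{Z}, and
$$
\frac{dw}{d\xi}=\frac{\delta w}{\delta\xi}=\frac{w\,(Z-|Z|^2)}{2i}.
$$
This is real only if $\Re(1/Z)=1$, a contradiction.

Now let $Z=0$. The first-order invariants are $\varphi$ and $h=\Delta\varphi+4w$. We have $\delta\varphi=0$ and $\delta w=\frac12w$, while \eqref{comm} gives $\delta\Delta\varphi=-\frac12\Delta\varphi$.

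If $\Delta\varphi\ne0$, then $t_1\le1$ makes $h$ a function of $\varphi$. Then $\delta h=0$, that is, $\Delta\varphi=4w$. Applying $\delta$ once more gives $w=0$.

So $\varphi$ is constant, and $w=h/4$ is a first-order invariant. By \eqref{comm} and \eqref{Z0},
$$
\delta\Delta w=-\tfrac25iw^2.
$$
Since $\delta w$ is real and nonzero, $w$ and $\Delta w$ are independent functions on spacetime; both are unchanged by $H$. By \eqref{nu}, $\Re\nu$ varies along the orbits of $H$. Therefore $r_2\ge5+3$, and \eqref{count} gives $q\le5$. This contradiction proves $w=0$.

{\it Step 3: $q=6$.} Define a real one-form $\vartheta$ by
$$
\vartheta(D)=0,\qquad\vartheta(\delta)=2\bar\alpha,\qquad\vartheta(\Delta)=2\gamma_0.
$$
By \eqref{comm}, \eqref{Z} and \eqref{w}, the only components of $d\vartheta$ that can be nonzero are $d\vartheta(\delta,\Delta)=2iw$ and its conjugate. So $\vartheta=d\psi$ locally.

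The Killing equations for $f\ell$ are
$$
Df=0,\qquad\delta f=-(\tau+\bar\alpha+\beta)f,\qquad\Delta f=-(\gamma+\bar\gamma)f,
$$
and $f=e^{-\psi}$ solves them. Thus $r_\infty\le9$. Since $r_1\ge5$, we conclude that $q=6$ and $r_p=4+p$ for $p\le5$. In particular $t_1=0$. So $Z=0$ by \eqref{Z}, $\varphi$ is constant, and $\gamma=0$.

{\it Step 4: the metric.} The only nonconstant second-order invariant is $a=\Re\nu$, which is unchanged by $H$. Take the real part of (Ri), and subtract the conjugate of (Rj) from (Rn). With \eqref{Z0}, this gives
\begin{equation}\label{a}
Da=0,\qquad\delta a=-a+\tfrac12e^{-i\varphi}.
\end{equation}

Suppose $\sin\varphi=0$. Let $f$ be a real $H$-invariant function with $Df=0$ and $\delta f=kf+k'$, where $k,k'$ are real constants. By \eqref{comm} and \eqref{Z0}, $\Delta f$ has the same properties, with $\delta\Delta f=(k-\frac12)\Delta f$. Starting from $f=a$, we see that all invariants are unchanged by $H$ and annihilated by $D$ and $\delta-\bar\delta$. Then $r_\infty\le7$, a contradiction.

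Hence $\sin\varphi\ne0$. The rotation with $c=i\theta$ changes the third-order invariant $\Delta a$ by $-\theta\sin\varphi$, so we can fix the tetrad by $\Delta a=0$. Applying $[\Delta,D]$ and $[\delta,\Delta]$ to $a$ gives $\pi=-1$ and $\mu=\lambda=0$. The commutators are now
\begin{equation}\label{final}
[\Delta,D]=0,\quad[\delta,D]=\tfrac52D,\quad[\delta,\Delta]=-\bar\nu D-\tfrac12\Delta,\quad[\bar\delta,\delta]=\delta-\bar\delta.
\end{equation}

No bracket has a component along $\Re\delta$. Hence there is a function $x>0$ with $\delta x=x$ and $Dx=\Delta x=0$. The three fields $x^{-1}\Re\delta$, $x^{-1}\Im\delta$, $x^{-5/2}D$ commute. The field $x^{1/2}\Delta$ commutes with the third, and with the other two modulo $D$. Therefore there are coordinates in which
\begin{equation}\label{tetrad}
D=x^{5/2}\partial_v,\qquad\Delta=x^{-1/2}(2\partial_u-K\partial_v),\qquad\delta=x(\partial_x+i\partial_y),
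\end{equation}
with $K=K(u,x,y)$. The metric has the form of the first line of \eqref{six}, and $\nu=x^{-2}(K_x-iK_y)$.

After a translation of $y$, equations \eqref{a} and $\Delta a=0$ give
$$
x^{-2}K_x=a=\frac12\cos\varphi-\frac y{2x}\sin\varphi.
$$
Equation (Rn) reads $K_{xx}+K_{yy}=2K_x/x$. So $K$ is given by \eqref{six} up to an additive function of $u$, which is removed by shifting $v$.

Conversely, for this $K$ the tetrad \eqref{tetrad} satisfies \eqref{final}. Its nonzero spin coefficients are $\tau=1$, $\pi=-1$, $\alpha=\frac54$, $\beta=\frac14$ and $\nu$. The Ricci identities then show that the metric is a vacuum metric with $L=-1$ and that the only nonzero Weyl component is
$$
\Psi_4=x^{-1}(\partial_x-i\partial_y)^2K=e^{i\varphi}.
$$

{\it Step 5: the ranks.} Let $\sin\varphi\ne0$. The tetrad \eqref{tetrad} satisfies all the normalizations above. We have $r_1=5$. The second order adds $y/x$, and the third order removes $H$, so $r_2=6$ and $r_3=7$. At the fourth order the only new function is
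$$
\Im\nu=\frac14\Bigl(1+\frac{y^2}{x^2}\Bigr)\sin\varphi-\frac B{x^2},
$$
or equivalently $B/x^2$. At the fifth order the only new function is $\Delta(B/x^2)=2B'/x^{5/2}$. The functions $y/x$, $B/x^2$, $B'/x^{5/2}$ are independent exactly when $4BB''\ne5B'^2$. In that case $r_4=8$ and $r_5=r_\infty=9$, so $q=6$. If $4BB''=5B'^2$ identically, then $r_5\le8$ and $q\le5$.
\end{proof}

\begin{remark}
The metrics \eqref{six} are Siklos waves~\cite{Si} with $t_1=0$, that is, they are curvature homogeneous of order one. Spacetimes with the latter property were studied in~\cite{M-P2}, and we do not claim that the metrics themselves are new. Proposition~\ref{Siklos} identifies them as the only vacuum metrics of order six.
\end{remark}

\subsection{The sharp bound}

\begin{theorem}
Let $g$ be a smooth four-dimensional Lorentzian metric that satisfies the vacuum equations with cosmological constant $\Lambda$. At every regular point,
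$$
q\le4\quad\text{if }\Lambda\ge0,\qquad q\le6\quad\text{if }\Lambda<0.
$$
For each value of $\Lambda$ the bound is attained.

On a dense open subset of the set where $q\ge5$, the metric is either of type II with $\Psi_2=-\Lambda/3$ and $q=5$, or a generalized Siklos wave. On a dense open subset of the set where $q=6$, it is locally isometric to \eqref{six} with \eqref{cond}.
\end{theorem}

\begin{proof}
The bounds and the two descriptions follow from Propositions~\ref{notN}, \ref{N} and~\ref{Siklos}. For $\Lambda<0$ the bound is attained by \eqref{six} with $\sin\varphi\ne0$ and $B=e^u$. For $\Lambda>0$ and $\Lambda=0$ it is attained by Examples~\ref{exII} and~\ref{expp} below, after a constant rescaling.
\end{proof}

\section{Examples}

Both examples belong to the well-known family (see, e.g.,~\cite{P-O})
$$
g=2\,du\,dv+F\,du^2-\frac{dx^2+dy^2}{2P(x)^2},\qquad F=-\Lambda v^2+V(u,x,y).
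$$
Take $D=\partial_v$, $\Delta=\partial_u-\frac12F\partial_v$ and $\delta=P(\partial_x+i\partial_y)$. The nonzero spin coefficients are
$$
\alpha=-\beta=\tfrac12P',\qquad\gamma=-\tfrac12\Lambda v,\qquad\nu=\tfrac12\bar\delta V.
$$
The vacuum equations are $PP''-P'^2=\frac12\Lambda$ and $V_{xx}+V_{yy}=0$. The nonzero Weyl components are $\Psi_2=-\Lambda/3$ and $\Psi_4=\bar\delta\nu+P'\nu$.

\begin{example}\label{exII}
Let $V=2y+2G(u)$ and $x>0$. Take either $\Lambda=2$, $P=\cosh x$, or $\Lambda=-2$, $P=x$. The metric is of type II, with $\Psi_4=-2iPP'$.

The boost $\ell\mapsto\Omega\ell$, $n\mapsto n/\Omega$ with $\Omega^2=PP'$ makes $\Psi_4$ constant and fixes the tetrad. In the new tetrad the nonzero spin coefficients are
$$
\alpha=\frac{P'}2+\frac{P\Omega'}{2\Omega},\qquad
\beta=-\frac{P'}2+\frac{P\Omega'}{2\Omega},\qquad
\gamma=-\frac{\Lambda v}{2\Omega},\qquad\nu=-\frac i{P'}.
$$
Put
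$$
I_1=\frac v\Omega,\qquad I_2=\frac{y+G}{\Omega^2},\qquad I_3=\frac{G'}{\Omega^3},\qquad I_4=\frac{G''}{\Omega^4}.
$$
Then $\Delta I_1=\frac12\Lambda I_1^2-I_2$, $\Delta I_2=I_3$ and $\Delta I_3=I_4$. The derivatives of $I_j$ along $D$ and $\delta$ are expressed through $I_j$, $P\Omega'/\Omega$ and $1/P'$. Choose $G=e^u$.

For $\Lambda=2$ the first order supplies $x$ and $I_1$, the second $I_2$, and the third $I_3$. Hence $(t_0,t_1,\dots)=(0,2,3,4,4)$ and $q=4$.

For $\Lambda=-2$ the functions $\alpha,\beta,\nu$, $P\Omega'/\Omega$ and $1/P'$ are constant. Order $j$ supplies only $I_j$, and $I_1,\dots,I_4$ are independent. Hence $(t_0,t_1,\dots)=(0,1,2,3,4,4)$ and $q=5$. So the exceptional case of Proposition~\ref{notN} does occur.
\end{example}

\begin{example}\label{expp}
Ricci-flat pp-waves with $q=4$ were found in~\cite{M-M-C1}. For completeness we verify one. Let $\Lambda=0$, $P=1$ and $V=2e^x\cos y+2G(u)x$, so that $\Psi_4=2e^{x+iy}$. The boost with $\Omega=e^{x/2}$ and the spin $m\mapsto e^{iy/2}m$ give $\Psi_4=2$. The nonzero spin coefficients become
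$$
\alpha=\tfrac12e^{-iy/2},\qquad\nu=e^{iy/2}+Ge^{-x}e^{-iy/2}.
$$
Since $\gamma=0$, this is the tetrad of Case~2 of Proposition~\ref{N}. The first three orders supply $y$, $Ge^{-x}$ and $G'e^{-3x/2}$, respectively. For $G=e^u$ these functions are independent. Hence $(r_0,r_1,\dots)=(4,7,8,9,9)$ and $q=4$.
\end{example}

\begin{remark}
In these examples and in \eqref{six}, the last derivative does more than confirm that the test has ended. The map $W^{(q-1)}$ is one and the same function of the listed independent invariants, whatever $G$ or $B$ may be. The free function first shows up in the image of $W^{(q)}$. Thus there are inequivalent metrics whose curvature invariants satisfy the same relations up to order $q-1$.
\end{remark}

\section{Conclusions}

The curvature tensor and four of its covariant derivatives decide local equivalence of vacuum spacetimes with $\Lambda\ge0$ at regular points, and the Killing algebra of such a spacetime has dimension $10-r_3$. For $\Lambda<0$ the same holds outside two classes of waves, and six derivatives always suffice. Neither number can be lowered.

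We have not listed the generalized Siklos waves with $q=5$, and we do not claim that four is the sharp value for each Petrov type separately. The proof of Proposition~\ref{char} uses only the Ricci and Bianchi identities, so the same argument applies to Einstein metrics in every dimension. The sharp bounds in higher dimensions, and for Einstein--Maxwell fields with $\Lambda\ge0$, are not addressed here.

\end{document}
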